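\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\II}{\mathbb I}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathbf M}
\newcommand{\e}{\varepsilon}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{col}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric statistics]{Edgeworth approximations for symmetric statistics under minimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-term Edgeworth expansion of an asymptotically linear symmetric statistic of $N$ independent observations, with Cram\'er's condition imposed on the linear part only. We obtain the remainder $o(N^{-1})$ under the moment conditions needed to write the expansion down, as conjectured by Bloznelis and G\"otze. For $U$-statistics with a fixed kernel no eigenvalue or non-reducibility assumption is required. For non-reducible statistics we determine the optimal order of the remainder in terms of the available moments whenever this order exceeds $N^{-7/6}$, and we show that no moment assumption yields a bound better than $N^{-5/4}$.
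\end{abstract}
\maketitle

\section{Introduction and Results}

{\bf 1.1.} For a sum of $N$ independent and identically distributed random variables, a finite fourth moment and Cram\'er's condition
$$\limsup_{|t|\to\infty}|\E e^{itX_1}|<1\eqno(C)$$
make the two-term Edgeworth expansion accurate up to $o(N^{-1})$, see Petrov (1975) \cite{P}. The fourth moment cannot be spared, because it enters the expansion.

For non-linear statistics much more has been assumed. Callaert, Janssen and Veraverbeke (1980) \cite{CJV} and Bickel, G\"otze and van Zwet (1986) \cite{BGZ86} reached the accuracy $o(N^{-1})$ for $U$-statistics of degree two under structural conditions on the kernel. Bentkus, G\"otze and van Zwet (1997) \cite{BGZ97} obtained the remainder $O(N^{-1})$ for general symmetric statistics. Bloznelis and G\"otze (2022) \cite{BG}, building on G\"otze and van Zwet (1992) \cite{GZ}, proved a bound $O(N^{-1-\nu})$, with some $\nu<1/1200$, for symmetric statistics whose quadratic part is not reducible and has more than four moments. Optimal moment conditions are known at lower levels of accuracy, see Jing and Wang (2003) \cite{JW} and Jing, Liu, Wang and Zhou (2026) \cite{JLWZ}. In this paper we find them at the level $o(N^{-1})$.

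\medskip
{\bf 1.2.} Let $X,X_1,\dots,X_N$ be independent with common distribution $P_X$ on a measurable space, and let $T$ be a symmetric function of $X_1,\dots,X_N$ with $\E T=0$ and $\E T^2=1$. The space, the distribution and the function may depend on $N$. Hoeffding's decomposition \cite{H} reads $T=L+Q+K+R$, where
$$
L=\frac1{N^{1/2}}\sum_ig_i,\qquad Q=\frac1{N^{3/2}}\sum_{i<j}\psi_{ij},\qquad K=\frac1{N^{5/2}}\sum_{i<j<k}\chi_{ijk},
$$
and $R$ collects the terms of order four and higher. Here $g_i=g(X_i)$, $\psi_{ij}=\psi(X_i,X_j)$, $\chi_{ijk}=\chi(X_i,X_j,X_k)$, and the kernels have mean zero in each argument. Put $\sigma^2=\E g_1^2$, $\kappa=\E g_1g_2\psi_{12}$ and
\begin{align*}
\sigma^3\kappa_3&=\E g_1^3+3\kappa,\\
\sigma^4\kappa_4&=\E g_1^4-3\sigma^4+12\E g_1^2g_2\psi_{12}+12\E g_1g_2\psi_{13}\psi_{23}+4\E g_1g_2g_3\chi_{123}.
\end{align*}
The two-term Edgeworth expansion is the function $G$ with $G(-\infty)=0$ and Fourier--Stieltjes transform
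\begin{equation}\label{G}
\hat G(t)=e^{-t^2/2}\Bigl(1+\frac{\kappa_3(it)^3}{6\sqrt N}+\frac{\kappa_4(it)^4}{24N}+\frac{\kappa_3^2(it)^6}{72N}\Bigr).
\end{equation}
We estimate $\Delta=\sup_x|\PP\{T\le x\}-G(x)|$. Throughout, $N\ge4$ and $\|\cdot\|$ is the norm of $L^2(P_X)$ or $L^2(P_X\times P_X)$.

\medskip
{\bf 1.3.} We use three conditions.

(i) {\it Moment conditions.} Let $\E_i$ denote integration over $X_i$. As in \cite{BGZ97}, put $D_iT=T-\E_iT$ and $\Delta_j^2=N^{2j-1}\E(D_1\cdots D_jT)^2$. We assume that
\begin{equation}\label{mom}
\sigma^2\ge M_*^{-1},\qquad \max\{\E g_1^4,\ \E\psi_{12}^2,\ \E\chi_{123}^2,\ N^{-1}\Delta_4^2\}\le M_*.
\end{equation}
The tails of $g$ and $\psi$ enter through the Lindeberg type quantity
$$
\LL=\E g_1^4\min\{1,|g_1|/\sqrt N\}+\E\psi_{12}^2\min\{1,\sqrt{|\psi_{12}|/N}\}.
$$

(ii) {\it Cram\'er type condition.} With $\beta_3=\sigma^{-3}\E|g_1|^3$, we assume that for some $\delta>0$
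\begin{equation}\label{cr}
|\E e^{itg_1/\sigma}|\le1-\delta\qquad\text{for}\quad\beta_3^{-1}\le|t|\le N^{1/2}.
\end{equation}

(iii) {\it Non-reducibility.} An example of G\"otze and van Zwet (see \cite[Example 1]{BG} and \cite[Theorem 1.4]{BGZ97}) shows that (i) and (ii) do not give more than $\Delta=O(N^{-1})$. To exclude it, \cite{GZ} and \cite{BG} bound $\|\psi^{**}\|$ away from zero, where
\begin{gather*}
\psi^{**}(x,y)=\psi(x,y)-b(x)g(y)-g(x)b(y),\\
b(x)=\sigma^{-2}\E\psi(x,X)g(X)-\kappa g(x)/(2\sigma^4).
\end{gather*}
We need a version of this condition that does not rely on higher moments. For pairs $z=(x,x')$ and $w=(y,y')$ write $\tilde h(z)=h(x)-h(x')$ and $\tilde\psi(z,w)=\psi(x,y)-\psi(x,y')-\psi(x',y)+\psi(x',y')$. Let $Z_1,\dots,Z_4$ be independent with distribution $P_X\times P_X$, and put
$$
\MM=\begin{pmatrix}0&\tilde g(Z_1)&\tilde g(Z_2)\\ \tilde g(Z_3)&\tilde\psi(Z_1,Z_3)&\tilde\psi(Z_2,Z_3)\\ \tilde g(Z_4)&\tilde\psi(Z_1,Z_4)&\tilde\psi(Z_2,Z_4)\end{pmatrix}.
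$$
The condition is that, for some $\delta_*>0$,
\begin{equation}\label{nr}
\PP\{|\det\MM|\ge\delta_*\}\ge\delta_*.
\end{equation}
If $\psi_{12}^2$ is uniformly integrable and $\|\psi^{**}\|$ is bounded away from zero, then \eqref{nr} holds with a fixed $\delta_*$, see Lemma \ref{Ldet}.

\begin{tm}\label{T1}
Assume \eqref{mom} and \eqref{cr}.

{\rm(a)} We have $\Delta\le C_*N^{-1}$, where $C_*$ depends only on $M_*$ and $\delta$.

{\rm(b)} If \eqref{nr} holds as well, then for every $\e>0$
$$
\Delta\le C_*\Bigl(\frac{\LL}{N}+\frac{\Delta_4}{N^{3/2}}+\frac{\delta_*^{-9}}{N^{7/6-\e}}\Bigr),
$$
where $C_*$ depends only on $M_*$, $\delta$ and $\e$.
\end{tm}

The second theorem also covers reducible statistics. It says that the remainder can fail to be $o(N^{-1})$ only if the statistic is asymptotically reducible and, in addition, a particular combination of $g$ and $b$ is nearly lattice.

\begin{tm}\label{T2}
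Consider a sequence of statistics satisfying \eqref{mom} and \eqref{cr} with fixed $M_*$ and $\delta$. Assume that $g_1^4$ and $\psi_{12}^2$ are uniformly integrable and that $\Delta_4^2=o(N)$. For $y>1$ put
$$
\rho_N(y)=1-\sup\bigl\{|\E e^{i(ug(X)+sb(X))}|:\ \sqrt N/y\le|u|\le y\sqrt N,\ |s|\le y\bigr\}.
$$
If
\begin{equation}\label{alt}
\liminf_{N\to\infty}\bigl(\|\psi^{**}\|+\rho_N(y)\bigr)>0\qquad\text{for every }y>1,
\end{equation}
then $\Delta=o(N^{-1})$. In particular, this holds if $\liminf\|\psi^{**}\|>0$.
\end{tm}

\begin{col}\label{C1}
Assume \eqref{mom}, \eqref{cr} and $\|\psi^{**}\|\ge\delta_1>0$. If $0<\nu<1/6$ and
\begin{equation}\label{nu}
\E|g_1|^{4+2\nu}\le M_*,\qquad\E|\psi_{12}|^{2+\nu}\le M_*,\qquad\Delta_4^2\le M_*N^{1-2\nu},
\end{equation}
then $\Delta\le C_*N^{-1-\nu}$, where $C_*$ depends only on $M_*,\delta,\delta_1,\nu$.
\end{col}

{\bf Remark 1.} Theorem 1 of \cite{BG} assumes $r>4$ moments of both $g$ and $\psi$, $s>2$ moments of $\chi$, the bound $\Delta_4^2=O(N^{1-2\nu_1})$, Cram\'er's condition up to $N^{1/2+\nu_2}$, and $\|\psi^{**}\|\ge\delta_1$. It gives $\nu=\min\{\nu_1,\nu_2,s-2,r-4\}/600$. Under the same hypotheses Corollary \ref{C1} gives every $\nu<1/6$ with $\nu\le\min\{\nu_1,(r-4)/2\}$. Theorem \ref{T2} confirms the conjecture on minimal moments made in \cite[Remark 3]{BG}.

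{\bf Remark 2.} The moment conditions are sharp. In Appendix 2 we show that each of the three conditions in \eqref{nu} is by itself compatible with $\Delta\ge cN^{-1-\nu}$. Likewise, in Theorem \ref{T2} neither uniform integrability condition can be weakened to boundedness, and $o(N)$ cannot be replaced by $O(N)$.

{\bf Remark 3.} Appendix 2 also contains a non-reducible $U$-statistic of degree two, with all moments bounded, for which $\Delta\ge cN^{-5/4}$. The best exponent under arbitrarily strong moment assumptions therefore lies between $7/6$ and $5/4$. We do not determine it. Heuristically, lattice versions of that example count lattice points under an arc of a parabola of size $r=\sqrt N$. The two exponents then correspond to the errors $r^{2/3}$ and $r^{1/2}$, the classical and the conjectured exponent in the circle problem.

\medskip
{\bf 1.4.} Consider now a $U$-statistic with a fixed distribution $P_X$ and a fixed symmetric kernel $h$ of degree $k\ge2$,
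$$
U_N=\binom Nk^{-1}\sum_{i_1<\dots<i_k}h(X_{i_1},\dots,X_{i_k}),\qquad h_1(x)=\E h(x,X_2,\dots,X_k)-\E h.
$$
For $k=2$, the earlier results assume, besides moments and $(C)$, a bound on a conditional characteristic function \cite{CJV}, or sufficiently many non-zero eigenvalues of $\psi$ \cite{BGZ86}, or non-reducibility \cite{BG}. For reducible kernels a bivariate Cram\'er condition is proposed in \cite[Remark 4]{BG}. None of these assumptions is needed.

\begin{col}\label{C2}
Assume that $\E h^2<\infty$, that $\E h_1^4(X)<\infty$, and that $h_1(X)$ satisfies $(C)$. Then the standardized statistic $T=(U_N-\E U_N)/\sqrt{{\bf Var}\,U_N}$ satisfies $\Delta=o(N^{-1})$.
\end{col}

Without these two moments, $T$ or $G$ is not defined.

Sections 2--5 contain the proofs. Auxiliary inequalities and the examples are collected in the appendices.

\section{Proof of Theorems 1 and 2}

{\bf 2.1.} We first describe the argument. As in \cite{CJV,BGZ86,vZ,BGZ97,BG}, we condition on all observations outside a small block and replace $T$ by a statistic that is linear in that block. We follow \cite{GZ,BG} in observing that the conditional characteristic function is then negligible outside a few short intervals, and that non-reducibility makes such intervals rare.

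Three devices allow us to work with second moments and to improve the rate. Quadratic terms inside a block are removed by finite differences taken over several independent blocks. The conditional Fourier integral is localized by differentiating the conditional characteristic function. Finally, Kleitman's theorem, used in \cite{BG}, is replaced by a three-dimensional concentration bound governed by $\MM$. To avoid logarithmic losses we discard exceptional events inside the oscillatory integral, before taking absolute values; a similar idea appears in \cite{JLWZ}.

\medskip
{\bf 2.2. Notation.} Constants $c_*\ge1$ depend only on $M_*,\delta,\e$ and may change from line to line. They do not depend on $\delta_*$. Since $|G|+|G'|\le c_*$, we may assume that $N$ is large. Put
$$
\varrho=N^{-1}\LL+N^{-3/2}\Delta_4,\qquad\eta=N^{-1/3},\qquad t_0=N^{2/5}.
$$
By \eqref{mom}, $c_*^{-1}N^{-3/2}\le N^{-1}\LL\le\varrho\le c_*N^{-1}$.

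Write Hoeffding's decomposition as $T=\sum_AT_A$, where $T_A$ depends on $X_i$, $i\in A$. The terms are orthogonal, and $D_1\cdots D_jT$ is the sum of those with $A\supset\{1,\dots,j\}$. If $A\supset I$ and $|A|\ge j\ge|I|$, then $A$ contains one of at most $N^{j-|I|}$ sets of size $j$ that contain $I$. Hence, for all index sets $I$, $B$ and $j\ge\max\{|I|,i\}$,
\begin{equation}\label{var}
\sum_{A\supset I,\ |A|\ge j}\E T_A^2\le\frac{\Delta_j^2}{N^{|I|+j-1}},\qquad
\sum_{|A\cap B|\ge i,\ |A|\ge j}\E T_A^2\le\Bigl(\frac{|B|}N\Bigr)^i\frac{\Delta_j^2}{N^{j-1}}.
\end{equation}
In particular, $\Delta_3^2\le\E\chi_{123}^2+\Delta_4^2/N\le c_*$ and $\Delta_2^2\le\E\psi_{12}^2+\Delta_3^2/N\le c_*$.

A {\it partial sum} is a sum of $T_A$ over some family of sets $A$. It is {\it linear in $B$} if this family is invariant under permutations of $B$, contains the singletons of $B$, and has no member with $|A\cap B|\ge2$. Such a sum has the form
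\begin{equation}\label{lin}
W+\sum_{i\in B}\xi(X_i),\qquad\xi=\frac g{\sqrt N}+\frac SN,\qquad S=\frac1{\sqrt N}\sum_{j\in I}\psi(\cdot,X_j)+S',
\end{equation}
for some set $I$ disjoint from $B$. Here $W$ and the centered random function $S\in L^2(P_X)$ depend only on the observations outside $B$. The function $S'$ comes from the terms with $|A|\ge3$, and $\E\|S'\|^2\le c_*/N$ by \eqref{var}.

For a real function $h$ put $d(h)=(1-|\E e^{ih(X)}|^2)^{1/2}$. Since $2d(h)^2=\E|e^{i\tilde h(Z_1)}-1|^2$, we have
\begin{equation}\label{sub}
d(h\pm h')\le d(h)+d(h'),\qquad d(h)\le\|h\|,\qquad|\E e^{ih(X)}|\le e^{-d(h)^2/2}.
\end{equation}
Condition \eqref{cr} and the bound $|\E e^{itg_1/\sigma}|\le1-t^2/3$ for $|t|\le\beta_3^{-1}$ give a constant $c_0=c_0(M_*,\delta)\in(0,1]$ such that $d(ug)\ge c_0\min\{1,|u|\}$ for $|u|\le\sqrt N$. In the setting \eqref{lin} write
$$
\alpha_t=\int e^{it\xi}dP_X,\quad d_t=d(t\xi),\quad H=1+\|S\|,\quad\ell=\frac{c_0N}{2H},\quad\HH=\{\ell\ge\sqrt N\}.
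$$
By \eqref{sub},
\begin{equation}\label{dt}
d_t\ge\tfrac12c_0\min\{1,|t|/\sqrt N\}\qquad\text{for }|t|\le\ell,\text{ on the event }\HH.
\end{equation}
Let $\GG$ be the event that $\|\psi(\cdot,X_j)\|\le c_0N/12$ for all $j\le N$. Lemma \ref{Ltail} gives
\begin{equation}\label{tail}
\PP\{\|\psi(\cdot,X)\|>c_0N/12\}\le c_*\varrho/N,\qquad\PP(\GG\setminus\HH)\le c_*N^{-2}.
\end{equation}
Consequently $\PP(\GG^c)+\PP(\HH^c)\le c_*\varrho$.

Finally, for a function $F$ on a vector space let $\nabla_yF(z)=F(z)-F(z-y)$. Then
\begin{equation}\label{inex}
F(z)=\nabla_{y_1}\cdots\nabla_{y_k}F(z)-\sum_{\emptyset\ne J\subset\{1,\dots,k\}}(-1)^{|J|}F\Bigl(z-\sum_{s\in J}y_s\Bigr).
\end{equation}

\medskip
{\bf 2.3.} Fix $\e\in(0,1/12]$ and a cut-off $\lambda$ with $N\le\lambda\le N^{7/6-\e}$. Put $m=\lceil N^{1/3}\rceil$ and $k=\lceil2/\e\rceil$. Choose disjoint index sets $B_1,\dots,B_k$ of size $m$, and let $B^*$ be their union.

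{\it Removal of higher order terms.} Let $\Lambda$ be the sum of the $T_A$ with $|A|\ge3$ and $|A\cap B^*|\ge2$, and put $\tilde T=T-\Lambda$. Write $\Lambda=V+V'$, where $V$ contains the terms with $|A|=3$. By \eqref{var},
$$
\E\Lambda^2\le c_*N^{-10/3},\qquad\E V'^2\le c_*N^{-13/3}\Delta_4^2.
$$
With $a=N^{-7/6}$, the probability of the event $\{|\Lambda|>2a,\ |\tilde T-x|\le|\Lambda|\}$ is at most
$$
\PP\{|\Lambda|>\eta\}+\PP\{|V'|>a\}+\PP\{|V|>a,\ |\tilde T-x|\le\eta\}\le c_*(\varrho+N^{-4/3}).
$$
Here we used Chebyshev's inequality, the bound $N^{-2}\Delta_4^2\le c_*\varrho$, and Lemma \ref{Lconc} of Section 4. Outside this event, $\tilde T\le x-2a$ implies $T\le x$, which in turn implies $\tilde T\le x+2a$. Therefore
$$
\Delta\le\sup_x|\PP\{\tilde T\le x\}-G(x)|+c_*(\varrho+N^{-7/6}).
$$

{\it Smoothing.} Let $\mu$ be a probability distribution whose characteristic function $\hat\mu$ is smooth, even and supported in $[-1,1]$. By the smoothing inequality \cite[Lemma 12.1]{BR} and Fourier inversion, the last supremum is at most
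$$
c_*\sup_x\Bigl|\int e^{-itx}\bigl(\E e^{it\tilde T}-\hat G(t)\bigr)\hat\mu(t/\lambda)\frac{dt}t\Bigr|+\frac{c_*}\lambda.
$$
Take a smooth even $\varphi$ with $\II_{[-1,1]}\le\varphi\le\II_{[-2,2]}$, and split the integral by means of
$$
w_1(t)=\varphi(t),\qquad w_2(t)=\varphi(t/t_0)-\varphi(t),\qquad w_3(t)=1-\varphi(t/t_0).
$$
For $j=2,3$ the function $h_j(y)=\int e^{ity}w_j(t)\hat\mu(t/\lambda)t^{-1}dt$ is bounded by an absolute constant. Indeed, up to a constant factor, it is the convolution of the sign function with a measure of bounded total variation.

In the parts with $w_1$ and $w_2$ we replace $\tilde T$ by $T$, at the cost $c_*t_0\E|\Lambda|\le c_*N^{-19/15}$. In the part with $w_2$ we also restrict the expectation to $\GG$. Since $h_2$ is bounded, this costs $c_*\varrho$. In Section 5 we prove that
\begin{equation}\label{low}
\int_{|t|\le2}|\E e^{itT}-\hat G(t)|\frac{dt}{|t|}+\int_{1\le|t|\le2t_0}|\E\II_\GG e^{itT}-\hat G(t)|\frac{dt}{|t|}\le c_*\varrho.
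\end{equation}
The contribution of $\hat G$ to the part with $w_3$ is $O(N^{-2})$. It remains to estimate $\E h_3(\tilde T-x)$.

{\it Linearization.} The variables $\Lambda_s=N^{-3/2}\sum_{i<j,\ i,j\in B_s}\psi_{ij}$ are independent, and $\E|\Lambda_s|\le c_*N^{-7/6}$. Since only frequencies $|t|\le\lambda$ occur in $h_3$,
$$
\E|\nabla_{\Lambda_1}\cdots\nabla_{\Lambda_k}h_3(\tilde T-x)|\le c_*\prod_{s=1}^k\lambda\E|\Lambda_s|\le c_*N^{-2}.
$$
Applying \eqref{inex} we arrive at
\begin{equation}\label{red}
\Delta\le c_*\Bigl(\varrho+N^{-7/6}+\lambda^{-1}+\max_U\sup_x|\E h_3(U-x)|\Bigr),
\end{equation}
where $U$ runs over the statistics $\tilde T-\sum_{s\in J}\Lambda_s$ with $J\ne\emptyset$. Each such $U$ is linear in $B=B_s$ for $s\in J$, and in \eqref{lin} the set $I$ is the complement of $B$. We estimate the last term of \eqref{red} in Section 3, which completes the proof of both theorems.

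\medskip
{\bf 2.4.} {\it Proof of Corollary \ref{C1}.} Since $\min\{1,z\}\le z^{2\nu}$, condition \eqref{nu} gives $\LL\le2M_*N^{-\nu}$. Now apply Lemma \ref{Ldet} and Theorem \ref{T1}(b) with $\e=1/6-\nu$.

{\it Proof of Corollary \ref{C2}.} Let $h_j$ be the Hoeffding components of $h$. For $|A|=j\le k$, the term $T_A$ equals $h_j(X_i,\,i\in A)$ times a constant of order $N^{1/2-j}$. Hence $g$, $\psi$, $\chi$ and $b$ are fixed functions multiplied by convergent numerical sequences, and $\Delta_4=O(1)$. Condition $(C)$ implies $\inf_{|u|\ge a}d(uh_1)>0$ for every $a>0$, so \eqref{cr} holds.

Suppose that $\rho_N(y)\to0$ along a subsequence. Along a further subsequence we then find $|u_N|\to\infty$ and a fixed $f\in L^2(P_X)$ with $d(u_Nh_1+f)\to0$. By \eqref{sub}, $d((u_N-u_{N'})h_1)$ is arbitrarily small for suitable $N,N'$ with $|u_N-u_{N'}|\ge1$. This contradicts $(C)$. Thus \eqref{alt} holds, and Theorem \ref{T2} applies.

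\section{Large frequencies}

Fix $U$ and $B$ as in \eqref{red}, and use the notation \eqref{lin}. Note that Lemma \ref{Lconc} applies to $W$. Put $L'=N^{-1/2}\sum_{j\notin B}g_j$.

\medskip
{\bf 3.1. Localization.} Given the observations outside $B$, the conditional expectation of $h_3(U-x)$ is
\begin{equation}\label{cond}
\int e^{it(W-x)}\alpha_t^mv(t)\,dt,\qquad v(t)=w_3(t)\hat\mu(t/\lambda)/t.
\end{equation}
Since $\xi$ is centered, $\alpha_t'=i\int\xi(e^{it\xi}-\alpha_t)dP_X$. Hence $|\alpha_t'|\le\|\xi\|d_t$, and clearly $|\alpha_t''|\le\|\xi\|^2$. On $\HH$ we have $m\|\xi\|^2\le c_*\eta^2$. Together with $|\alpha_t|\le e^{-d_t^2/2}$ and $t_0\ge1/\eta$, this gives, for $j=0,1,2$,
$$
|(\alpha_t^m)^{(j)}|\le c_*\eta^je^{-md_t^2/4},\qquad|v^{(j)}(t)|\le c_*\eta^j/|t|.
$$
Integrating by parts twice, we see that on $\HH$ the integral \eqref{cond} is at most
$$
\frac{c_*\JJ}{1+(W-x)^2/\eta^2},\qquad\text{where}\quad\JJ=\int_{t_0}^\lambda e^{-md_t^2/4}\frac{dt}t.
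$$
Cover the line by intervals of length $\eta$, and use the boundedness of $h_3$ on $\HH^c$. We obtain
\begin{equation}\label{loc}
\sup_x|\E h_3(U-x)|\le c_*\varrho+c_*\sup_xI(x),\qquad I(x)=\E\JJ\II_\HH\II_{\{|W-x|\le\eta\}}.
\end{equation}

\medskip
{\bf 3.2. Proof of Theorem \ref{T1}(a).} Suppose that $\HH$ occurs. By \eqref{dt} we have $md_t^2\ge N^{2/15}/c_*$ for $t_0\le t\le\ell$, so this range contributes $O(N^{-3})$ to $\JJ$.

On an interval $[j\ell,(j+1)\ell]$, $j\ge1$, let $t^*$ minimize $d_t$. Then $2d_t\ge d_t+d_{t^*}\ge d_{t-t^*}$ by \eqref{sub}. So, by \eqref{dt}, the integral of $e^{-md_t^2/4}$ over this interval is at most $c_*\sqrt{N/m}\le c_*/\eta$. Summing over $j\le\lambda/\ell$ gives
\begin{equation}\label{J}
\JJ\le c_*\frac H{N\eta}\log\frac{2H\lambda}N\qquad\text{on }\HH.
\end{equation}
Next, for $y\ge1$,
\begin{equation}\label{H}
\PP\{H\ge y,\ |W-x|\le\eta\}\le c_*(\eta y^{-2}+N^{-1}).
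\end{equation}
For $y\le4$ this is Lemma \ref{Lconc} with constant $V$. For $y>4$ apply that lemma to $V=S-S'$, and use $\PP\{\|S'\|>1\}\le c_*/N$.

On $\HH$ we have $H\le\sqrt N$. Summing \eqref{J} and \eqref{H} over dyadic ranges of $H$, we get for $y\ge1$
\begin{equation}\label{big}
\E\JJ\II_\HH\II_{\{H\ge y,\ |W-x|\le\eta\}}\le\frac{c_*}{Ny}\log\frac{2y\lambda}N+\frac{c_*\log N}{N^{7/6}}.
\end{equation}
With $y=1$, $\lambda=N$ and $\e=1/12$, the bounds \eqref{red}, \eqref{loc} and \eqref{big} prove part (a).

\medskip
{\bf 3.3. Proof of Theorem \ref{T1}(b).} Take $\lambda=N^{7/6-\e}$. In view of part (a) we may assume that $\delta_*\ge N^{-1/54}$. Since $\e$ is arbitrary, it suffices to prove
\begin{equation}\label{goal}
I(x)\le c_*\delta_*^{-9}N^{-7/6+4\e}\log^3N.
\end{equation}

{\it Step 1. Reductions.} By \eqref{big} we may restrict $I(x)$ to the event $H\le N^{1/6}$. There $\JJ\le c_*N^{-1/2}\log N$ by \eqref{J}. Call an event {\it negligible} if its intersection with $\{|W-x|\le\eta\}$ has probability at most $c_*N^{-2/3}$. Removing such an event changes $I(x)$ by at most $c_*N^{-7/6}\log N$, and we shall remove $O(\log N)$ of them.

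The event $|W-L'|>\eta$ is negligible. To see this, apply Lemma \ref{Lconc} to the quadratic part of $W$, whose variance is $O(N^{-1})$, and Chebyshev's inequality to the higher parts, whose variance is $O(N^{-2})$. So we may assume that $|L'-x|\le2\eta$.

Put $\zeta=N^{-1/6}\log N$. The frequencies with $t\le\ell$ or $d_t>\zeta$ contribute $O(N^{-3})$ to $\JJ$. The others lie in $O(\log N)$ intervals $[\tau N,2\tau N]$ with $N^{-1/6}/c_*\le\tau\le N^{1/6}$. Fix such a $\tau$ and put
$$
\gamma=N^{-2\e}/\max\{1,\tau\}.
$$
Choose $k$ disjoint sets of $\lceil N\gamma^2\rceil$ indices outside $B^*$. For each of these sets $C$ write
\begin{equation}\label{SC}
L_C=N^{-1/2}\sum_{j\in C}g_j,\qquad S_C=N^{-1/2}\sum_{j\in C}\psi(\cdot,X_j),
\end{equation}
and let $S_C'$ be the sum of the terms of $S'$ that involve an index from $C$.

By \eqref{var}, $\E\|S_C'\|^2\le c_*\gamma^2/N$. Hence the event $\tau\|S_C'\|>N^{-1/6}$ is negligible. By Chebyshev's inequality and independence, the probability that $|L_C|+\|S_C\|>\gamma N^\e$ for all $k$ sets is at most $c_*N^{-2k\e}$, which is negligible as well. It is therefore enough to consider one set $C$ and the event
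$$
\EE=\{H\le N^{1/6},\ |L'-x|\le2\eta,\ |L_C|+\|S_C\|\le\gamma N^\e,\ \tau\|S_C'\|\le N^{-1/6}\},
$$
and to prove that the Lebesgue measure $\Theta$ of $\{t\in[\tau N,2\tau N]:d_t\le\zeta\}$ satisfies
\begin{equation}\label{goal2}
\E\II_\EE\Theta\le c_*\delta_*^{-9}\tau N^{-1/6+4\e}\log^2N.
\end{equation}

{\it Step 2. Locating the frequencies.} The variables $S_0=S-S_C-S_C'$ and $L_0=L'-L_C$ do not depend on the observations in $C$. Define $\xi^0$, $d^0_t$, $H_0$ and $\ell_0$ as in Section 2.2, with $S_0$ in place of $S$. Put
$$
\mathcal T=\{t\in[\tau N,2\tau N]:d_t^0<c_0/4\}.
$$
On $\EE$ we have $|d_t-d_t^0|\le2\tau\|S-S_0\|\le4N^{-\e}$ for $t\le2\tau N$. Hence every $t$ counted by $\Theta$ belongs to $\mathcal T$.

By \eqref{sub} and \eqref{dt}, no two points of $\mathcal T\cup\{0\}$ have a distance in $[\sqrt N,\ell_0]$. Thus $\mathcal T$ is empty unless $\tau H_0>c_0/4$, and it is covered by
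$$
n_0\le c_*\min\{\tau H_0,\ \tau^2H_0^2\}
$$
intervals $[t_j-\sqrt N,t_j+\sqrt N]$. Here $t_j=\tau_jN$ with $\tau_j\in[\tau,2\tau]$, and these points depend on $S_0$ only.

For $t=t_j+u\sqrt N$ with $|u|\le1$ we have
$$
t\xi=(t_j\xi^0+ug+\tau_jS_C)+(\tau_jS_C'+uN^{-1/2}S).
$$
On $\EE$ the second bracket has norm at most $3N^{-1/6}\le\zeta$. So $d_t\le\zeta$ implies $d(t_j\xi^0+ug+\tau_jS_C)\le2\zeta$. Also, on $\EE$ we have $|L_C-(x-L_0)|\le2\eta$ and $|L_0-x|\le2\gamma N^\e$. We condition on the observations outside $C$ and apply Lemma \ref{Lkey} of Section 4 to each interval. This gives
\begin{equation}\label{almost}
\E\II_\EE\Theta\le c_*\delta_*^{-9}\,\frac{\sqrt N\eta\zeta^2}{\gamma^2\tau}\,\E n_0\II_{\{|L_0-x|\le2\gamma N^\e\}}.
\end{equation}

{\it Step 3. Conclusion.} Note that $\sqrt N\eta\zeta^2=N^{-1/6}\log^2N$. If $\tau\le1$, then $\E n_0\le c_*\tau^2$ and $\gamma=N^{-2\e}$, so \eqref{goal2} follows.

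Let $\tau>1$. Split the indices outside $B\cup C$ into two halves $C'$ and $C''$. In the notation \eqref{SC} we have $S_0=S_{C'}+S_{C''}+S_0'$, where $\E\|S_0'\|\le c_*N^{-1/2}$. Given either half, the Berry--Esseen theorem for the other half shows that $|L_0-x|\le2\gamma N^\e$ has conditional probability at most $c_*\gamma N^\e$. Hence the last expectation in \eqref{almost} is at most $c_*\tau\gamma N^\e$. As $\gamma^{-1}=\tau N^{2\e}$, we again obtain \eqref{goal2}. This proves \eqref{goal}, and with it Theorem \ref{T1}.

\medskip
{\bf 3.4. Proof of Theorem \ref{T2}.} The assumptions imply $N\varrho\to0$. It suffices to show that every subsequence has a further subsequence along which $N\Delta\to0$. If $\|\psi^{**}\|$ is bounded away from zero, Lemma \ref{Ldet} and Theorem \ref{T1}(b) apply. So we may assume that $\|\psi^{**}\|\to0$, and then $\liminf\rho_N(y)>0$ for every $y>1$.

Fix $y\ge2$ and take $\lambda=yN$, $\e=1/12$. We have $S=L'b+L''g+S^{**}+S'$, where
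$$
L''=N^{-1/2}\sum_{j\notin B}b(X_j),\qquad S^{**}=N^{-1/2}\sum_{j\notin B}\psi^{**}(\cdot,X_j).
$$
Here $b$ is centered and $\|b\|\le c_*$. Consider the event
$$
\EE=\{|L'|\le y,\ |L''|\le y,\ \|S^{**}\|\le\|\psi^{**}\|^{1/2},\ \|S'\|\le N^{-1/6}\}.
$$
Lemma \ref{Lconc}, together with Chebyshev's inequality for $S'$, gives
$$
\sup_x\PP(\EE^c\cap\{|W-x|\le\eta\})\le c_*\eta\,(y^{-2}+o(1)).
$$
On $\EE\cap\{H\le y\}$ and for $\ell\le t\le yN$, the function $t\xi$ is within $o(1)$ in norm of $ug+sb$, where $u=t/\sqrt N+tL''/N$ and $s=tL'/N$. These values lie in the range defining $\rho_N(4y^2/c_0)$. Hence $d_t$ is bounded away from zero there, and $\JJ=O(N^{-3})$.

On $\EE^c\cap\{H\le y\}$ we use \eqref{J}, and on $\{H>y\}$ we use \eqref{big}. By \eqref{red} and \eqref{loc},
$$
\limsup_{N\to\infty}N\Delta\le c_*y^{-1}\log(2y).
$$
Letting $y\to\infty$ completes the proof.

\section{Concentration bounds}

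{\bf 4.1.} The first lemma says that a large value of a polynomial of degree two is almost independent of the event that the statistic falls into a short interval. The splitting into three groups is taken from \cite[Section 3]{BG}.

\begin{lem}\label{Lconc}
Let $U$ be a partial sum whose family of sets contains all $\{i\}$, $i\notin B^*$, and is invariant under permutations of the indices outside $B^*$. Let $V=\sum_AV_A$ take values in a Hilbert space, where $V_A$ depends on $X_i$, $i\in A$, with $|A\setminus B^*|\le2$, and $\E\langle V_A,V_{A'}\rangle=0$ for $A\ne A'$. Then for all real $x$ and $y>0$
$$
\PP\{\|V\|>y,\ |U-x|\le\eta\}\le c_*\bigl(\eta y^{-2}\E\|V\|^2+\varrho+N^{-4/3}\bigr).
$$
\end{lem}

\begin{proof}
Split the indices outside $B^*$ into three groups of size at least $N/5$. Each $A$ misses one of the groups. So $V=V_1+V_2+V_3$, where $V_j$ does not depend on the $j$-th group and $\E\|V_j\|^2\le\E\|V\|^2$. By Chebyshev's inequality it suffices to prove
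$$
\PP(\EE\cap\{|U-x|\le\eta\})\le c_*\bigl(\eta\PP(\EE)+\varrho+N^{-4/3}\bigr)
$$
for an event $\EE$ determined by the observations outside one group $C$.

Write $U=U_0+U_1+U_2$. Here $U_1$ contains the terms with $|A|=2$, $A\subset C$, and $U_2$ contains those with $|A|\ge3$, $|A\cap C|\ge2$. Then $U_0$ is linear in $C$. By \eqref{var}, $\PP\{|U_2|>\eta\}\le c_*N^{-4/3}$. Since $U_1$ is independent of $\EE$,
$$
\PP(\EE\cap\{|U_1|>\eta\})\le c_*N^{-1}\eta^{-2}\PP(\EE)=c_*\eta\PP(\EE).
$$
Let $\HH$ be the event associated with $U_0$ and $C$, so that $\PP(\HH^c)\le c_*\varrho$. On $\HH$, by \eqref{dt}, the conditional characteristic function of $U_0$ is at most $e^{-t^2/c_*}$ in modulus for $|t|\le\sqrt N$. Esseen's inequality \cite[Chapter III]{P},
$$
\PP\{|Y-x|\le a\}\le ca\int_{|t|\le1/a}|\E e^{itY}|\,dt,
$$
now bounds the conditional probability of $|U_0-x|\le3\eta$ by $c_*\eta$.
\end{proof}

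{\bf 4.2.} The next lemma is the only place where \eqref{nr} is used. Recall that $\zeta=N^{-1/6}\log N$.

\begin{lem}\label{Lkey}
Assume \eqref{nr} with $\delta_*\ge N^{-1/54}$. Let $0<\tau\le2N^{1/6}$ and $0<\gamma\le1/\tau$. Let $C$ be a set of at least $N\gamma^2$ indices, and define $L_C$, $S_C$ by \eqref{SC}. Then for every non-random $f\in L^2(P_X)$ and real $x$
$$
\int_{-1}^1\PP\{|L_C-x|\le2\eta,\ d(f+ug+\tau S_C)\le2\zeta\}\,du\le c_*\delta_*^{-9}\frac{\eta\zeta^2}{\gamma^2\tau}.
$$
\end{lem}

\begin{proof}
{\it Step 1. Reduction to two points.} The entries of $\MM$ have bounded second moments. Hence, for $a=c_*\delta_*^{-1/2}$, the event $\mathcal D$ that $|\det\MM|\ge\delta_*$ and all entries are at most $a$ in modulus has probability at least $\delta_*/2$. On $\mathcal D$ the least singular value of $\MM$ is at least $\delta_*^2/c_*$. Let $\mathcal Z$ be the set of $(z_1,z_2)$ such that
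$$
\PP(\mathcal D\,|\,Z_1=z_1,\ Z_2=z_2)\ge\delta_*/4.
$$
Then $\PP\{(Z_1,Z_2)\in\mathcal Z\}\ge\delta_*/4$.

Let $\langle y\rangle$ be the distance from $y$ to $2\pi\mathbb Z$. We have
\begin{equation}\label{cos}
d(h)^2=\E(1-\cos\tilde h(Z_1))\ge2\pi^{-2}\E\langle\tilde h(Z_1)\rangle^2.
\end{equation}
Put $\zeta'=c_*\delta_*^{-1/2}\zeta$, with $c_*$ sufficiently large. If $d(h)\le2\zeta$, Chebyshev's inequality shows that, with probability at least $\delta_*/8$, we have $(Z_1,Z_2)\in\mathcal Z$ and $\langle\tilde h(Z_j)\rangle\le\zeta'$ for $j=1,2$.

By Fubini's theorem, the integral in the lemma is therefore at most $c_*\delta_*^{-1}$ times the supremum over $(z_1,z_2)\in\mathcal Z$ of
$$
p=\PP\{|L_C-x|\le2\eta,\ \langle Y_1\rangle\le\zeta',\ \langle Y_2\rangle\le\zeta'\},\qquad Y_j=\tilde f(z_j)+u\tilde g(z_j)+\tau\tilde S_C(z_j).
$$
Here $u$ is now a standard normal variable, independent of the observations.

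{\it Step 2. Fourier estimate.} Majorize the three indicators by Fej\'er kernels, one on the line and two on the circle. This gives
\begin{equation}\label{fej}
p\le c_*\eta\zeta'^2\int_{|\theta|\le1/\eta}\ \sum_{|l_1|,|l_2|\le1/\zeta'}\bigl|\E e^{i(\theta L_C+l_1Y_1+l_2Y_2)}\bigr|\,d\theta,
\end{equation}
where $l_1,l_2$ are integers. Write $z_j=(x_j,x_j')$ and $s=l_1\tilde g(z_1)+l_2\tilde g(z_2)$, and put
$$
h=N^{-1/2}\Bigl(\theta g+\tau\sum_{j=1,2}l_j\bigl(\psi(x_j,\cdot)-\psi(x_j',\cdot)\bigr)\Bigr).
$$
The modulus in \eqref{fej} is at most $\exp\{-(s^2+N\gamma^2d(h)^2)/2\}$. For the column vector $v=(\theta,\tau l_1,\tau l_2)$, and with $Z_1=z_1$, $Z_2=z_2$, we have
$$
\MM v=\bigl(\tau s,\ \sqrt N\tilde h(Z_3),\ \sqrt N\tilde h(Z_4)\bigr).
$$
On $\mathcal D$ we have $|\tilde h(Z_j)|\le5aN^{-1/6}\le\pi$ for $j=3,4$. Hence, by \eqref{cos},
$$
\tau^2s^2+Nd(h)^2\ge c_*^{-1}\E\bigl(\II_{\mathcal D}|\MM v|^2\,\big|\,Z_1=z_1,\ Z_2=z_2\bigr)\ge c_*^{-1}\delta_*^5|v|^2.
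$$
Since $\gamma\tau\le1$, the modulus in \eqref{fej} is at most
$$
\exp\bigl\{-s^2/4-c_*^{-1}\delta_*^5\gamma^2(\theta^2+\tau^2l_1^2+\tau^2l_2^2)\bigr\}.
$$
The norm of the first row of $\MM$ is at least the least singular value. So we may assume that $|\tilde g(z_1)|\ge\delta_*^2/c_*$. Summing $e^{-s^2/4}$ over $l_1$ then gives at most $c_*\delta_*^{-2}$. The sum over $l_2$ gives $c_*\delta_*^{-5/2}/(\gamma\tau)$, and the integral over $\theta$ gives $c_*\delta_*^{-5/2}/\gamma$. Thus $p\le c_*\delta_*^{-8}\eta\zeta^2/(\gamma^2\tau)$, which proves the lemma.
\end{proof}

\section{Expansions}

Here we prove \eqref{low}. We identify a partial sum of $T-L$ with the triple $z=(z_2,z_3,z_4)$ of its quadratic, cubic and higher order parts. Write
$$
\bar z=z_2+z_3+z_4,\qquad P(z)=1+it(z_2+z_3)-t^2z_2^2/2,
$$
and put $z^0=(Q,K,R)$ and $f_0(t)=\E e^{itL}P(z^0)$.

With $\omega(y)=\min\{y^2,|y|^3\}$, Taylor's formula gives
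$$
|e^{it\bar z}-P(z)|\le|tz_4|+t^2z_3^2+t^2|z_2z_3|+\omega(tz_2).
$$
By \eqref{var} and Lemma \ref{Lomega}, every partial sum $z$ satisfies
\begin{equation}\label{tay}
\E|e^{it\bar z}-P(z)|\le c_*|t|(1+t^2)\varrho,\qquad\E\min\{1,|t\bar z|^3\}\le c_*(1+|t|^3)\varrho.
\end{equation}
The first of these bounds, together with $\PP(\GG^c)\le c_*\varrho$, compares the expectations in \eqref{low} with $f_0(t)$ for $|t|\le10$. So \eqref{low} follows from the two estimates
\begin{align}
|\E\II_\GG e^{itT}-f_0(t)|&\le c_*(\varrho|t|^{-3/4}+N^{-2}),&&10\le|t|\le2t_0,\label{e1}\\
|f_0(t)-\hat G(t)|&\le c_*\varrho|t|e^{-t^2/c_*},&&|t|\le2t_0.\label{e2}
\end{align}
We write $\beta=\E e^{itg_1/\sqrt N}$. In these ranges $|\beta|\le e^{-t^2/(c_*N)}$.

\medskip
{\bf 5.1. Proof of \eqref{e1}.} As in \cite{BGZ97}, the block size depends on the frequency. Put $n=\lceil N|t|^{-7/4}\rceil$, and choose disjoint index sets $C_1,C_2,C_3$ of size $4n$, with union $C^*$. Define $\GG'$ like $\GG$, but using only the indices outside $C^*$. By \eqref{tail},
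\begin{equation}\label{GG}
\PP(\GG'\setminus\GG)\le c_*\varrho|t|^{-7/4}.
\end{equation}
It therefore suffices to estimate $\E e^{itL}F(z^0)$, where $F(z)=\II_{\GG'}e^{it\bar z}-P(z)$. We use two properties of $F$. First, $\E|F(z)|\le c_*|t|^3\varrho$ for every partial sum $z$, by \eqref{tay}. Second, third order differences annihilate $P$.

{\it Step 1.} Delete from $z^0$ the terms with $|A|\ge4$ and $|A\cap C^*|\ge2$, and call the result $z^1$. By \eqref{var} the error is at most $c_*|t|(n/N)N^{-3/2}\Delta_4\le c_*\varrho|t|^{-3/4}$.

{\it Step 2.} For $s=1,2,3$ let $y_s=(q_s,r_s,0)$ consist of the quadratic and cubic terms with $|A\cap C_s|\ge2$. The $q_s$ are independent, and
$$
\E(tq_s)^2\le c_*|t|^{-3/2}N^{-1},\qquad\E(tr_s)^2\le c_*|t|^{-3/2}N^{-2}.
$$
We have
$$
|\nabla_{y_1}\nabla_{y_2}\nabla_{y_3}F(z^1)|\le\prod_{s=1}^3\bigl(\min\{2,|tq_s|\}+\min\{2,|tr_s|\}\bigr).
$$
Expand the product. For the term containing only the $q_s$ use independence. Every other term contains some $r_s$. Apply the Cauchy--Schwarz inequality to that factor and one more, and bound the third factor by $2$. The expectation of the product is thus at most $c_*|t|^{-3/2}N^{-3/2}$.

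By \eqref{inex} it remains to estimate $\E e^{itL}F(z)$ for $z=z^1-\sum_{s\in J}y_s$, $J\ne\emptyset$. For such $z$ and $s\in J$, the statistic $L+\bar z$ is linear in $C_s$.

{\it Step 3.} Split $C_s$ into four parts $E_1,\dots,E_4$ of size $n$. Let $v_j$ consist of the terms of $z$ that meet $E_j$. By linearity no term meets two parts. Apply \eqref{inex} with $v_1,v_2,v_3$.

For $j\in J'$, the variable $F(z-\sum_{i\in J'}v_i)$ does not depend on the observations in $E_j$. So each term with $J'\ne\emptyset$ contributes at most
$$
c_*|\beta|^n|t|^3\varrho\le c_*|t|^3e^{-|t|^{1/4}/c_*}\varrho.
$$
The remaining term is
$$
\E\,\II_{\GG'}e^{it(L+\bar z)}\prod_{j=1}^3(1-e^{-it\bar v_j}).
$$
Integration over the observations in $E_4$ produces the factor $\alpha_t^n$. On $\HH$ its modulus is at most $e^{-|t|^{1/4}/c_*}$, by \eqref{dt}. The modulus of the product has expectation at most $c_*|t|^3\varrho$, by H\"older's inequality and \eqref{tay}. Finally, $\PP(\GG'\setminus\HH)\le c_*(\varrho|t|^{-7/4}+N^{-2})$ by \eqref{tail} and \eqref{GG}. This proves \eqref{e1}.

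\medskip
{\bf 5.2. Proof of \eqref{e2}.} Put $e_j=e^{itg_j/\sqrt N}-1$. Since the kernels are centered in each argument,
\begin{align*}
\E e^{itL}Q&=N^{-3/2}\tbinom N2\beta^{N-2}\E\psi_{12}e_1e_2,\\
\E e^{itL}K&=N^{-5/2}\tbinom N3\beta^{N-3}\E\chi_{123}e_1e_2e_3,\\
N^3\E e^{itL}Q^2&=\tbinom N2\beta^{N-2}\E\psi_{12}^2(1+e_1)(1+e_2)\\
&\quad+6\tbinom N3\beta^{N-3}\E\psi_{13}\psi_{23}e_1e_2(1+e_3)+6\tbinom N4\beta^{N-4}(\E\psi_{12}e_1e_2)^2.
\end{align*}
For $|t|\ge\log N$ these formulas show that $f_0(t)$ and $\hat G(t)$ each satisfy the bound in \eqref{e2}. Let $|t|\le\log N$. We write $\simeq$ for equality up to an error of the size allowed in \eqref{e2}.

Distinguishing the cases $|\psi_{12}|\le g_1^2$ and $|\psi_{12}|>g_1^2$, and then using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{mix}
\E\psi_{12}^2\min\Bigl\{1,\frac{|g_1|}{\sqrt N}\Bigr\}\le\LL,\qquad\E|\psi_{12}g_2|g_1^2\min\Bigl\{1,\frac{|g_1|}{\sqrt N}\Bigr\}\le\LL.
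\end{equation}
Put $\mu_j=\E g_1^j$. By \eqref{var}, $\sigma^2=1-\E\psi_{12}^2/(2N)+O(N^{-2})$. Expand $\log\beta$ to the fourth order; the remainder is $O(t^4(1+t^2)\LL N^{-2})$. We obtain
$$
\beta^N\simeq e^{-t^2/2}\Bigl(1+\frac{\mu_3(it)^3}{6\sqrt N}+\frac{t^2\E\psi_{12}^2}{4N}+\frac{(\mu_4-3)(it)^4}{24N}+\frac{\mu_3^2(it)^6}{72N}\Bigr).
$$
For $j\le4$, the power $\beta^{N-j}$ has the same terms of orders $1$ and $N^{-1/2}$.

With $a_j=itg_j/\sqrt N$ and $r_j=e_j-a_j-a_j^2/2$ we have $|r_j|\le|a_j|^2\min\{1,|a_j|\}$ and
$$
e_1e_2=a_1a_2+\tfrac12(a_1^2a_2+a_1a_2^2)+r_1e_2+a_1r_2+\tfrac12a_1^2(e_2-a_2).
$$
By \eqref{mix}, the last three terms contribute at most $c_*(1+t^4)\LL N^{-3/2}$ to $\E\psi_{12}e_1e_2$.

In the terms with $\chi_{123}$ and $\psi_{13}\psi_{23}$, replace $e_j$ by $a_j$, using $|e_j-a_j|\le|a_j|^2$ and the Cauchy--Schwarz inequality. Replace each factor $1+e_j$ by $1$, using the first bound of \eqref{mix}. The result is
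\begin{align*}
it\,\E e^{itL}Q&\simeq e^{-t^2/2}\Bigl(\frac{\kappa(it)^3}{2\sqrt N}+\frac{(it)^4}{2N}\E g_1^2g_2\psi_{12}+\frac{\kappa\mu_3(it)^6}{12N}\Bigr),\\
it\,\E e^{itL}K&\simeq e^{-t^2/2}\,\frac{(it)^4}{6N}\E g_1g_2g_3\chi_{123},\\
-\frac{t^2}2\E e^{itL}Q^2&\simeq e^{-t^2/2}\Bigl(-\frac{t^2\E\psi_{12}^2}{4N}+\frac{(it)^4}{2N}\E g_1g_2\psi_{13}\psi_{23}+\frac{\kappa^2(it)^6}{8N}\Bigr).
\end{align*}
Adding the four expansions and using $\sigma=1+O(N^{-1})$ gives \eqref{G}. This proves \eqref{e2}.

\section{Appendix 1}

\begin{lem}\label{Ltail}
Under \eqref{mom} the inequalities \eqref{tail} hold.
\end{lem}

\begin{proof}
Put $a=c_0N/12$. If $\|\psi(\cdot,x)\|>a$, then $\E\psi^2(X,x)\II_{\{|\psi(X,x)|>a/2\}}\ge a^2/2$. Hence
$$
\PP\{\|\psi(\cdot,X)\|>a\}\le2a^{-2}\E\psi_{12}^2\II_{\{|\psi_{12}|>a/2\}}\le c_*N^{-2}\LL.
$$
For the second inequality we use the stopping argument of Hoffmann-J\o rgensen, see \cite[Chapter 6]{LT}. Suppose that $\GG$ occurs and that $\sum_{j\in I}\psi(\cdot,X_j)$ has norm larger than $3a$. The first initial sum whose norm exceeds $a$ has norm at most $2a$, so the sum of the remaining terms has norm larger than $a$. By independence and Kolmogorov's inequality, this has probability at most $(N\E\psi_{12}^2/a^2)^2\le c_*N^{-2}$. In the opposite case $\|S-S'\|\le c_0\sqrt N/4$. It remains to note that $\PP\{1+\|S'\|>c_0\sqrt N/4\}\le c_*N^{-2}$.
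\end{proof}

\begin{lem}\label{Lomega}
Under \eqref{mom}, every partial sum $q$ of $Q$ satisfies $\E\omega(q)\le c_*\LL/N$.
\end{lem}

\begin{proof}
Let $\psi'$ and $\psi''$ be the second Hoeffding components of $\psi\II_{\{|\psi|\le N\}}$ and $\psi\II_{\{|\psi|>N\}}$. Then $\psi=\psi'+\psi''$, and correspondingly $q=q'+q''$. We have $\omega(q)\le8|q'|^3+4q''^2$. Moreover, $\E q''^2\le\LL/N$ and $\E|\psi'_{12}|^3\le64N\LL$.

We use the Burkholder--Rosenthal inequality for martingale differences $\xi_j$ in a Hilbert space (see \cite{Pi}),
$$
\E\Bigl\|\sum\xi_j\Bigr\|^3\le c\,\E\Bigl(\sum\E(\|\xi_j\|^2\,|\,\mathcal F_{j-1})\Bigr)^{3/2}+c\sum\E\|\xi_j\|^3.
$$
Write $N^{3/2}q'=\sum_j\xi_j$, where $\xi_j=\sum_{i\in I_j}\psi'_{ij}$ and $I_j\subset\{1,\dots,j-1\}$. Applied conditionally on $X_j$, the inequality gives $\E|\xi_j|^3\le cN^{3/2}\E|\psi'_{12}|^3$. The conditional variance of $\xi_j$ is $\|\Sigma_j\|^2$, where $\Sigma_j=\sum_{i\in I_j}\psi'(\cdot,X_i)$. A second application gives $\E\|\Sigma_j\|^3\le c_*(N^{3/2}+N\E|\psi'_{12}|^3)$. A third application, to $\sum_j\xi_j$, now yields
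$$
\E|q'|^3\le c_*N^{-9/2}(N^3+N^{5/2}\E|\psi'_{12}|^3)\le c_*\LL/N.\qedhere
$$
\end{proof}

\begin{lem}\label{Ldet}
We have $\E(\det\MM)^2=64\sigma^4\|\psi^{**}\|^2$. For a family of statistics satisfying \eqref{mom}, with $\psi_{12}^2$ uniformly integrable and $\|\psi^{**}\|$ bounded away from zero, condition \eqref{nr} holds with a common $\delta_*>0$.
\end{lem}

\begin{proof}
The determinant is a signed sum of four terms of the form $\tilde g(Z_1)\tilde g(Z_3)\tilde\psi(Z_2,Z_4)$, each a product of independent factors. Hence its square is uniformly integrable.

Row and column operations replace $\psi$ by $\psi^{**}$ without changing the determinant. Since $\E\psi^{**}(x,X)=\E\psi^{**}(x,X)g(X)=0$, the four terms are then orthogonal, and each has second moment $(2\sigma^2)^2\cdot4\|\psi^{**}\|^2$. This proves the identity.

Finally, non-negative uniformly integrable variables whose means are bounded away from zero exceed a fixed positive level with a fixed positive probability.
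\end{proof}

\section{Appendix 2}

Here we justify Remarks 2 and 3. The statistics below are not standardized. We write $f$ for their characteristic function and transform $G$ affinely, which leaves $\Delta$ unchanged. If $\phi$ is smooth with compact support, integration by parts gives
\begin{equation}\label{lb}
\Bigl|\int\phi(s)\bigl(f(t+s)-\hat G(t+s)\bigr)ds\Bigr|\le c(\phi)(1+|t|)\Delta.
\end{equation}

{\bf Example 1.} Let $0\le\nu<1/2$. Let $X=(Y,Y',\epsilon)$ have independent components. Here $Y$ and $Y'$ are standard normal, and $\epsilon$ takes each of the values $\pm1$ with probability $N^{-2-\nu}/2$ and is zero otherwise. To the statistic
$$
N^{-1/2}\sum_iY_i+N^{-3/2}\sum_{i<j}Y_i'Y_j'
$$
add one of the three terms
$$
\sum_i\epsilon_i,\qquad N^{-1/2}\sum_{i\ne j}\epsilon_iY_j,\qquad N^{-3-\nu}\sum_{i<j<k<l}Y_iY_jY_kY_l.
$$
In each case \eqref{mom}, \eqref{cr} and \eqref{nu} hold, and $\psi^{**}(X_1,X_2)=Y_1'Y_2'$. The added term affects only $g$, only $\psi$, or only $R$, respectively.

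In the first two cases, condition on the number of non-zero $\epsilon_i$. In the third, expand to first order in $R$. This shows that $N^{1+\nu}(f(t)-\hat G(t))$ converges, locally uniformly in $t$, to
\begin{gather*}
e^{-t^2/2}\bigl(\cos t-1+t^2/2-t^4/24\bigr),\\
\tfrac12(1+e^{-2t^2})-e^{-t^2/2}\bigl(1-t^2/2+t^4/2\bigr),\\
e^{-t^2/2}(it)^5/24,
\end{gather*}
respectively. None of these functions vanishes identically, so \eqref{lb} gives $\Delta\ge cN^{-1-\nu}$ for large $N$. The case $\nu=0$ gives the assertions about Theorem \ref{T2}.

\medskip
{\bf Example 2.} Put $n=\lceil\sqrt N\rceil$. Let $X=(\xi,Y)$ have independent components, with $\xi$ uniform on $\{-n,\dots,n\}$ and $Y$ standard normal. Consider
$$
T=W+N^{-1/2}\bigl(V+\tfrac12\bigr)^2,\qquad W=\frac1{n\sqrt N}\sum_i\xi_i,\qquad V=\frac1{\sqrt N}\sum_iY_i.
$$
Then $K=R=0$ and
$$
g=\xi/n+N^{-1/2}Y+N^{-1}(Y^2-1),\qquad\psi_{12}=2Y_1Y_2.
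$$
All moments are bounded, and $\|\psi^{**}\|\to2$.

Cram\'er's condition holds uniformly in $N$ on the whole range $|u|\ge a$, for any $a>0$. For $|u|\le\pi n$ it is supplied by $\xi/n$. For $|u|\ge\pi n$ it follows from
$$
|\E e^{i(pY+qY^2)}|=(1+4q^2)^{-1/4}e^{-p^2/(2+8q^2)},\qquad p=u/\sqrt N,\quad q=u/N.
$$
Let $t_N=2\pi n\sqrt N$, so that $e^{it_NW}=1$. We have
$$
\E e^{ia(V+1/2)^2}=(1-2ia)^{-1/2}e^{ia/(4-8ia)}.
$$
Hence, uniformly for $|s|\le1$,
$$
f(t_N+s)=(1+o(1))\,e^{-s^2/6}\,e^{-1/8}(1-4\pi in)^{-1/2},
$$
while $\hat G(t_N+s)$ is exponentially small. Apply \eqref{lb} with $t=t_N$ and a non-zero $\phi\ge0$ supported in $[-1,1]$. This gives $\Delta\ge cN^{-5/4}$ for large $N$.

\begin{thebibliography}{99}

\bibitem{BGZ97} V. Bentkus, F. G\"otze and W. R. van Zwet, An Edgeworth expansion for symmetric statistics, Ann. Statist. 25 (1997), 851--896.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, Normal Approximation and Asymptotic Expansions, Krieger, 1986.

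\bibitem{BGZ86} P. J. Bickel, F. G\"otze and W. R. van Zwet, The Edgeworth expansion for $U$-statistics of degree two, Ann. Statist. 14 (1986), 1463--1484.

\bibitem{BG} M. Bloznelis and F. G\"otze, Edgeworth approximations for distributions of symmetric statistics, Probab. Theory Related Fields 183 (2022), 1153--1235. Statement numbers refer to arXiv:2102.03589.

\bibitem{CJV} H. Callaert, P. Janssen and N. Veraverbeke, An Edgeworth expansion for $U$-statistics, Ann. Statist. 8 (1980), 299--312.

\bibitem{GZ} F. G\"otze and W. R. van Zwet, unpublished manuscript (1992), as described in \cite{BG}.

\bibitem{H} W. Hoeffding, A class of statistics with asymptotically normal distribution, Ann. Math. Statist. 19 (1948), 293--325.

\bibitem{JLWZ} B.-Y. Jing, Y. Liu, S. Wang and W. Zhou, Optimal normal approximation for symmetric statistics, arXiv:2610.02724 (2026).

\bibitem{JW} B.-Y. Jing and Q. Wang, Edgeworth expansion for $U$-statistics under minimal conditions, Ann. Statist. 31 (2003), 1376--1391.

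\bibitem{LT} M. Ledoux and M. Talagrand, Probability in Banach Spaces, Springer, 1991.

\bibitem{P} V. V. Petrov, Sums of Independent Random Variables, Springer, 1975.

\bibitem{Pi} I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, Ann. Probab. 22 (1994), 1679--1706.

\bibitem{vZ} W. R. van Zwet, A Berry--Esseen bound for symmetric statistics, Z. Wahrsch. Verw. Gebiete 66 (1984), 425--440.

\end{thebibliography}

\end{document}
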